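# A uniform approximation for the speed of pacemaker-generated waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pacemaker imposes a period on an oscillatory medium, and the dispersion relation of the medium converts this period into a wave speed. For relaxation oscillators, singular perturbation and phase reduction approximate this relation in two separate regimes. Rombouts and Gelens asked for an analytical description of the region between them. For their bistable oscillator, we prove a single formula that covers both regimes and the transition. It gives the speed with relative error $O(\varepsilon^{1/3})$, where $\varepsilon$ is the timescale ratio, uniformly down to arbitrarily small period differences. The transition is governed by the Airy function. We also obtain the nonlinear coefficient of the phase equation analytically, and show that to leading order the speed is the larger of the two classical estimates.

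## I. Introduction

Oscillating chemical and biological media are often organized by a small region that runs faster than the rest. The waves leaving such a pacemaker form the target patterns of the Belousov-Zhabotinsky reaction and carry mitosis through frog egg extracts [1]. Their speed determines how quickly distant parts of the medium are coordinated.

Two methods are commonly used to calculate this speed. Singular perturbation treats the wave as a sequence of bistable fronts, called a trigger wave [2]. Phase reduction treats it as a slowly varying phase shift of the bulk oscillation, called a phase wave [3]. For weak pacemakers and fixed kinetics, the second picture was made rigorous by Kollár and Scheel [4].

Rombouts and Gelens [5] applied both methods to a van der Pol medium with timescale ratio $\varepsilon$, which they had simulated earlier [6]. The first method gave a speed of order $\varepsilon^{-1/2}$, bounded above by a critical value $c_*$. The second gave $c\approx\sqrt{\beta/h}$, where $h$ is the relative period difference and $\beta$ had to be computed numerically. Each formula matched the simulations over part of the parameter range. Neither came with an error bound, and the transition between them was left as an open problem.

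The connection between the two kinds of wave was also studied by Bordiougov and Engel [7]. For the FitzHugh-Nagumo system with one diffusing variable, Soto-Treviño constructed the trigger waves [8]. Carter and Scheel constructed wave trains of every fixed speed, showed that their wavelength increases with the speed, and found its limit as $\varepsilon\to0$ [9]. Recently, Avery, Carter, de Rijk and Scheel proved that the phase waves are stable, with effective diffusivity of order $\varepsilon^{2/3}$ [10]. These theorems do not give the speed of a phase wave with a prescribed period, because above $c_*$ the limiting temporal period does not depend on the speed.

In this paper we resolve the small period differences that do determine the speed, with estimates that remain uniform through $c=c_*$ and as $c\to\infty$. Both variables may diffuse. The use of the Airy function at a fold goes back to the theory of the homogeneous oscillator [11], and slow passage through a fold has been used for other fronts [12]. To our knowledge, the uniform dispersion relation is new.

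Section II introduces the model. Section III constructs the wave trains, and Section IV computes their period and arrives at the main result, Eq. (29). Section V compares it with the two classical approximations, and Section VI discusses its scope.

## II. Setup

After dividing both variables by $2/\sqrt3$, the bistable oscillator of Ref. [5] reads

$$u_t=\varepsilon^{-1}K\,(v-f(u))+D_uu_{xx},\qquad v_t=-Ku+D_vv_{xx},\qquad f(u)=\tfrac13u^3-u. \tag{1}$$

The factor $K$ is chosen so that the bulk oscillation has period $P_o$. Far from the pacemaker, the emitted pattern is a wave train of period $P_t<P_o$ and speed $c$. As in the singular perturbation calculation of Ref. [5], we take $P_t$ as given and ask for $c$. Define

$$c_*=\sqrt{\frac{3KD_u}{2\varepsilon}},\qquad \gamma=\frac c{c_*}=1+s,\qquad \delta=\frac{KD_u}{\varepsilon c^2}=\frac2{3\gamma^2},\qquad \kappa=\frac{D_v}{D_u}.$$

A wave train depends on $\xi=K(t-x/c)/\varepsilon$. With a dot for $d/d\xi$, set $p=\dot u$, $r=-\dot v/\varepsilon$ and $w=v+\kappa\delta\varepsilon r$. Then

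$$\dot u=p,\qquad \delta\dot p=p-w+f(u)+\kappa\delta\varepsilon r,\qquad \kappa\delta\dot r=r-u,\qquad \dot w=-\varepsilon u. \tag{2}$$

If $\kappa=0$, the variable $r$ is dropped. Space plays no further role, and we reuse the letter $x$ below.

We look for periodic orbits that change sign after half a period. Let $T(\delta,\varepsilon)=KP_t$ be the period in the slow time $\varepsilon\xi$. The value $\delta=0$ is the bulk oscillation. The quantity to be computed is

$$\Delta=T(0,\varepsilon)-T(\delta,\varepsilon)=K(P_o-P_t).$$

Write $\mu=\varepsilon^{1/3}$, $L=\ln(1/\varepsilon)$ and $\langle x\rangle=|x|+\mu$. Let $-\Omega\approx-2.338$ be the largest zero of the Airy function $\mathrm{Ai}$. The period of the bulk oscillation is known [11]:

$$KP_o=T(0,\varepsilon)=T_0+3\Omega\mu^2+O(\varepsilon L),\qquad T_0=3-2\ln2. \tag{3}$$

We fix $\kappa\ge0$ and $\gamma_0\in(0,1)$. All estimates are uniform in $\gamma\ge\gamma_0$ and in small $\varepsilon$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. *Smooth* means $C^k$ for a fixed large $k$, including at $\varepsilon=0$. A term is *negligible* if it is exponentially small in $1/\varepsilon$ together with its first derivatives.

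## III. Singular perturbation

### A. Fronts

At $\varepsilon=0$ the variable $w$ is constant, and $r$ is an exponentially weighted average of future values of $u$.

For $\gamma\le1$, put $\nu=\sqrt{12-3\gamma^2}$ and $u_\pm=(\gamma\pm\nu)/2$. Substitution shows that $p=\frac\gamma2(u-u_-)(u_+-u)$ is a front at the level $w=f(u_\pm)$. This front, its mirror image and the outer branches of the nullcline form a singular cycle. Its period is the classical dispersion relation [2,5]:

$$\mathcal T(\gamma)=2\int_{|u_-|}^{u_+}\frac{f'(u)}u\,du=\gamma\nu-2\ln\frac{\nu+\gamma}{\nu-\gamma},\qquad \mathcal T'(\gamma)=\frac{2\nu(1-\gamma^2)}{3-\gamma^2}. \tag{4}$$

Near $\gamma=1$ we have $\mathcal T=T_0-3s^2+O(s^3)$ and $x_s:=1+u_-=s+O(s^2)$.

For $\gamma>1$ the front starts at the fold $(u,w)=(-1,2/3)$ and ends at $u=2$. Writing $p=\pi_\delta(x)$ with $x=u+1$ gives the front equation of cubic autocatalysis [13]:

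$$\pi_\delta\,(1-\delta\pi_\delta')=\pi_0(x):=x^2-\tfrac13x^3,\qquad \pi_\delta(0)=\pi_\delta(3)=0,\qquad \pi_\delta>0\ \text{ on }(0,3). \tag{5}$$

Its solution is the stable manifold of the saddle at $x=3$. Indeed, inserting $\frac\gamma2x(3-x)$ makes the left side exceed $\pi_0$. In backward time the manifold is therefore trapped between this parabola and $p=0$, and it tends to the origin. The strong unstable direction there has slope $1/\delta>3\gamma/2$ and lies outside the trapping region. Hence the front leaves along the center direction, and $\pi_\delta=x^2+O(x^3)$.

### B. Coordinates near the fold and along the branch

In the time $\xi/\delta$, system (2) is smooth in $\delta$ down to $\delta=0$. Its eigenvalues at the fold are $0,0,1,1/\kappa$. It therefore has a two-dimensional center manifold with an unstable foliation, both smooth in $(\delta,\varepsilon)$ [14].

Let $(x,y)$ be the values of $(u+1,w-2/3)$ at the base point of a fiber. Let $\zeta$ be a coordinate along the fiber that vanishes at the base point. Then $\zeta$ expands exponentially, and

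$$\dot x=F(x,y,\delta,\varepsilon),\qquad \dot y=\varepsilon(1-x),\qquad w=\tfrac23+y+\varepsilon\omega. \tag{6}$$

Here $\omega$ is smooth and vanishes at $\zeta=0$. The last relation holds because $w$ is conserved when $\varepsilon=0$. Invariance of the center manifold means that, on it,

$$F-\delta\,[F_xF+\varepsilon(1-x)F_y]=y+\pi_0(x)-\kappa\delta\varepsilon r,\qquad r=x-1+O(|F|+\varepsilon). \tag{7}$$

The manifold contains all nearby equilibria, so $F$ vanishes when $\varepsilon=0$ and $y=-\pi_0$. Comparing Taylor coefficients in Eq. (7) gives

$$F=\big[1+2\delta x+O(x^2+|y|)\big](y+\pi_0)+\varepsilon\big[(1+\kappa)\delta+O(|x|+|y|+\varepsilon)\big], \tag{8}$$

where both brackets are smooth. The function $\Phi(x)=F(x,0,\delta,0)=x^2+O(x^3)$ solves the differential equation in (5). We use these coordinates for $|x|\le\rho$, with a small $\rho$ fixed in Section III C.

Next consider the right branch, $1+\rho/2\le u\le3$, for $\delta$ above a small constant $\delta_1$. Fenichel's theory [15] gives smooth coordinates $(a,b,\sigma)$ in which $a$ contracts, $b$ expands, the sets $a=0$ and $b=0$ are invariant, and $\dot\sigma=\varepsilon[1+O(|a||b|)]$. On the slow manifold $\mathcal M=\{a=b=0\}$, Eq. (2) gives

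$$p=-\frac{\varepsilon u}{f'(u)}+O(\varepsilon^2),\qquad w=f(u)-\frac{\varepsilon u}{f'(u)}+\kappa\delta\varepsilon u+O(\varepsilon^2). \tag{9}$$

These expansions can be differentiated in $u$ and $\delta$.

For $0\le\delta\le2\delta_1$ we first apply Fenichel's theorem with $\delta$ as the small parameter. This gives a smooth invariant surface $(p,r)=(w-f(u),u)+O(\delta)$ over a large compact set. We work on that surface, where $b$ is absent, and call this the *planar case*.

The set $a=0$ meets the mirror image of the center manifold transversally, along an orbit. In the planar case we use $\mathcal M$ as this orbit. It stays near the branch for a time of order $1/\varepsilon$, so its expanding coordinates are exponentially small, and it obeys Eq. (9). Its mirror image defines a solution $y=Y(x)$ of Eq. (6), which we follow from $x=-\rho$. We put $\sigma=0$ at the corresponding point of the right branch.

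### C. Passage through the fold

Let $X=\mathrm{Ai}'(z)/\mathrm{Ai}(z)$. The Hadamard product over the zeros $a_n$ of $\mathrm{Ai}$ gives

$$-dX/dz=X^2-z=\sum_n(z-a_n)^{-2}.$$

Thus $X$ maps $(-\Omega,\infty)$ decreasingly onto the real line. We define two positive functions of $X$ by

$$\frac{\mathrm{Ai}'(A-\Omega)}{\mathrm{Ai}(A-\Omega)}=X,\quad A>0,\qquad \Pi=X^2+\Omega-A. \tag{10}$$

They satisfy $A'=-1/\Pi$ and $\Pi'=2X+1/\Pi$, and the sum above shows that $\Pi'>0$. Standard Airy expansions give $\Pi=1/(2|X|)+O(X^{-4})$ as $X\to-\infty$, and $A=1/X+O(X^{-3})$ as $X\to+\infty$.

We also need

$$Q(X)=1-\ln\mathrm{Ai}^2(z)+\frac{\int_z^\infty\mathrm{Ai}^2\ln\mathrm{Ai}^2}{\int_z^\infty\mathrm{Ai}^2}.$$

The identity $\int_z^\infty\mathrm{Ai}^2=\mathrm{Ai}^2(z)\,\Pi$ yields $Q'=(\Pi\Pi'-Q)/\Pi^2$. Since $Q$ does not grow exponentially at $-\infty$, variation of constants expresses it as a weighted mean of $\Pi\Pi'$ over $(-\infty,X]$. Hence $Q>0$, and $Q=O(|X|^{-3})$ at $-\infty$. At $+\infty$,

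$$Q=2\ln X+1-H+O(X^{-2}),\qquad H=-\int_{-\Omega}^\infty\varphi\ln\varphi\,dz,\qquad \varphi=\frac{\mathrm{Ai}^2(z)}{\mathrm{Ai}'(-\Omega)^2}. \tag{11}$$

The product $XQ'$ is bounded on the whole line. Below, $\Pi$ and $Q$ are evaluated at $x/\mu$.

We compare the velocity $p(x)=F(x,Y(x),\delta,\varepsilon)$ with $\bar p(x)=\mu^2\Pi$. The latter satisfies $\bar p'=2x+\varepsilon/\bar p$, and

$$\bar p\asymp\frac\varepsilon{\langle x\rangle},\quad \bar p'\lesssim\frac\varepsilon{\langle x\rangle^2}\quad(x\le0),\qquad\qquad \bar p\asymp\langle x\rangle^2\quad(x\ge0).$$

The exact equations are

$$Y'=\frac{\varepsilon(1-x)}p,\qquad p'=F_x+\frac{\varepsilon(1-x)F_y}p. \tag{12}$$

We write $\Lambda$ for any positive coefficient of the form $\varepsilon\bar p^{-2}[1+O(\langle x\rangle)]$. We repeatedly use an elementary bound: if $e'=-\Lambda(e+e_1)+e_2$, then $|e|$ is at most its initial value plus $\sup|e_1|+\int|e_2|$. Four estimates are needed.

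**The velocity.** Put $p=\bar p(1+\theta)$. As long as $|\theta|\le1/2$, Eq. (8) gives $Y=O(\langle x\rangle^2)$, $F_x=2x+O(\langle x\rangle^2)$ and $F_y=1+O(\langle x\rangle)$. Therefore

$$\bar p\,\theta'=-(\bar p'+\varepsilon/p)\,\theta+O(\langle x\rangle^2),\qquad \bar p'+\varepsilon/p\gtrsim\langle x\rangle,$$

with constants independent of $\rho$. By Eq. (9), $\theta(-\rho)=\rho/(2+\rho)+O(\varepsilon)$.

Since $\bar p\lesssim\mu\langle x\rangle$ for $x\le0$, the curves $\theta=\pm C_1(|x|+C_2\mu)$ are barriers if first $C_2$ and then $C_1$ are chosen large. We fix $\rho$ so small that these curves stay within $|\theta|<1/2$. Then, for $|x|\le\rho$,

$$p=\bar p\,[1+O(\langle x\rangle)],\qquad Y+\pi_0=\bar p\,[1+O(\langle x\rangle)],\qquad p'=\bar p'+O(\langle x\rangle^2). \tag{13}$$

**Before the fold.** Differentiating Eq. (12) gives $p''=2-\Lambda p'+O(\langle x\rangle)$, whereas $\bar p''=2-\varepsilon\bar p'/\bar p^2$. The ratio $\varepsilon\bar p'/\bar p^2$ is bounded. For $x\le0$, the difference $e=p'-\bar p'$ thus obeys $e'=-\Lambda[e+O(\mu^2)]$, and it starts at $O(\varepsilon)$. Hence $e=O(\mu^2)$, and

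$$pp'/\varepsilon=\Pi\Pi'+O(\mu)\qquad(x\le0). \tag{14}$$

**After the fold.** We have $Y(0)=\bar p(0)+O(\varepsilon)$, and $Y'=\varepsilon/\bar p+O(\mu^2)$ for $x\ge0$. Thus $Y=\bar p-x^2+O(\mu^2\langle x\rangle)=O(\mu^2)$ there. By Eq. (8), $p-\Phi$ has the same expansion. For $x\ge\mu/2$ it follows that

$$\frac1p=\frac1\Phi+\frac1{\bar p}-\frac1{x^2}+O\!\left(\frac{\mu^2}{x^3}\right),\qquad p'=\Phi'+\bar p'-2x+O(\mu^2). \tag{15}$$

**Dependence on the speed.** The derivative $Z=\partial_\delta Y$ solves $Z'=-\Lambda(Z+F_\delta/F_y)$ and starts at $O(\varepsilon)$. Equations (8) and (13) give

$$F_\delta/F_y=\varepsilon(\Pi\Pi'+\kappa)+O(\langle x\rangle^2\bar p).$$

So $e=Z/\varepsilon+Q+\kappa$ obeys $e'=-\Lambda[e+O(\langle x\rangle^2\bar p/\varepsilon)]$. The forcing inside the bracket is bounded for $x\le0$, and its product with $\Lambda$ is bounded for $x\ge0$. Hence

$$Z=-\varepsilon Q+O(\varepsilon). \tag{16}$$

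### D. Construction of the wave train

Choose a section $a=a_0$ that the fronts cross on their way to the right branch. For $\delta_1\le\delta\le2/3$, the fronts are monotone in $u$ and depend continuously on $\delta$. A single backward time $\ell$ therefore brings all of them from this section into the fold neighborhood, with $|x|<\rho/2$, where they remain in backward time.

Transport the curve $\{a=a_0,\ b=0\}$ backward by this time. At $\varepsilon=0$ the curve is parametrized by $w$. Its image therefore projects to a smooth graph

$$x=\chi(y,\delta,\varepsilon),\qquad |y|\le\eta,\quad s\ge-\eta,$$

for some small $\eta$. In the planar case we instead transport the curve to $x=\rho$, so that $\chi\equiv\rho$ and $\ell$ is a smooth function.

Set $x_0=\chi(0,\delta,0)$. For $s>0$ the front leaves along the center direction, so $x_0>0$. For $s\le0$ it lies in the unstable fiber of its starting point. Together with smoothness, this gives

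$$\chi(-\pi_0(x_s),\delta,0)=x_s\quad(s\le0),\qquad x_0=s+O(s^2)\quad(|s|\le\eta). \tag{17}$$

Let $S(y,\delta,\varepsilon)=2(\varepsilon\ell-\sigma)$, with $\sigma$ evaluated on the section. This is twice the slow time needed to travel from the graph to $\sigma=0$. It has the form

$$S=S_0(y)+\varepsilon S_1(y,\delta,\varepsilon),\qquad S_0'(y)=1+O(y), \tag{18}$$

with $S_1$ smooth. The function $S_0$ is twice the travel time along the nullcline and does not depend on $\delta$.

To close the orbit we use Deng's lemma [16]. Prescribe $a$ and $\sigma$ at the start of a passage along $\mathcal M$, the value of $b$ at its end, and a duration $t/\varepsilon$ with $t\asymp1$. The lemma states that there is a unique such passage. Its initial $b$, its final $a$, and the difference between $t$ and the increment of $\sigma$ are all negligible.

The fold passage has the corresponding property. An orbit of Eq. (6) starting within $O(\varepsilon^3)$ of $(-\rho,Y(-\rho))$ also obeys Eq. (13), and its distance from $Y$ decreases because $\Lambda>0$. It needs a time of order $1/\varepsilon$ to reach the graph. Its initial $\zeta$, obtained by backward integration from the end of the passage, is therefore negligible. Differentiating with respect to the data costs only powers of $1/\varepsilon$.

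Now take four unknowns:

- the value of $b$ on the section $a=a_0$;
- the value of $a$ on the section $\sigma=0$;
- the value of $\zeta$ at the mirror image of that last point;
- the difference between $t$ and the increment of $\sigma$.

By transversality, $(a,\zeta)$ are coordinates on $\sigma=0$. In the planar case $b$ and $\zeta$ are omitted. The two passages express each unknown as a negligible function of all of them, so the contraction principle determines them on a ball of radius $\varepsilon^3$.

One matching condition remains. Up to negligible terms, this condition and the resulting period are

$$x_e=\chi(Y(x_e),\delta,\varepsilon),\qquad T=2\int_{-\rho}^{x_e}\frac{dY}{1-x}+S(Y(x_e),\delta,\varepsilon). \tag{19}$$

On the range of $\chi$ we have $x\ge-O(\eta)$. There $Y=O(\eta^2+\mu^2)$ and $Y'=O(\eta+\mu)$. For small $\eta$, the map $y\mapsto Y(\chi(y))$ is thus a contraction of $[-\eta,\eta]$. Equation (19) has a unique solution, continuously differentiable in $\delta$. For $|s|\le\eta$ it satisfies $x_e=s+O(\langle s\rangle^2)$.

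For $\gamma_0\le\gamma\le1-\eta/2$ the cycle avoids the folds, as in Ref. [8]. The front is a transversal intersection of the unstable manifold of the left branch with the stable manifold of the right branch, because the Melnikov integral $\int e^{-\xi/\delta}\dot u\,d\xi$ is positive. Deng's lemma closes the orbit as above. Up to negligible terms, $T$ is then smooth in $(\delta,\varepsilon)$ and equals $\mathcal T(\gamma)$ at $\varepsilon=0$.

Any symmetric orbit that follows the singular cycle once spends a time of order $1/\varepsilon$ in each passage. Its unknowns therefore lie in the ball used above. The constructions consequently agree where they overlap, and they give one family of wave trains for all $\gamma\ge\gamma_0$.

## IV. Dispersion relation

### A. Monotonicity

We first show that the period determines the speed. Differentiating Eq. (19) gives

$$\partial_\delta T=\Big[\frac2{1-x_e}+S_y\Big]Y'(x_e)\,\partial_\delta x_e+2\int_{-\rho}^{x_e}\frac{dZ}{1-x}+S_yZ(x_e)+O(\varepsilon).$$

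Insert Eq. (16), integrate its remainder by parts, and use the boundedness of $XQ'$. The two terms containing $Z$ then add up to $-3\varepsilon Q(x_e/\mu)+O(\varepsilon)$. Also,

$$\partial_\delta x_e=\frac{\chi_\delta+\chi_yZ}{1-\chi_yY'}$$

is bounded, and by Eq. (17) it is close to $-3/4$ for small $|s|$.

For small $|s|$, the first term of $\partial_\delta T$ is therefore negative and of size $\varepsilon/\bar p(s)$. It dominates the $O(\varepsilon)$ remainder. Moreover $1/\bar p+Q\gtrsim L$: the first summand suffices for $x\le\sqrt\mu$, and the second for $x\ge\sqrt\mu$.

For positive $s$ bounded away from zero, $\partial_\delta T=-2\varepsilon L+O(\varepsilon)$. For negative $s$ bounded away from zero, Eq. (4) applies. In all cases,

$$\partial_\delta\Delta\gtrsim W(s):=\varepsilon L+\frac\varepsilon{\bar p(s)}>0. \tag{20}$$

### B. Approximation for slow waves

Let $-\eta\le s\le C\mu$, with any fixed $C$. Up to the exit point $x_e$, Eq. (13) reads $Y=-\pi_0+\bar p+O(\varepsilon)$. Insert this into Eq. (19) and integrate by parts, using $\int\bar p\,dx=O(\varepsilon L)$. The result is

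$$T=\mathsf T(x_e)+3\bar p(x_e)+O(\varepsilon L),\qquad \mathsf T(x):=-2\int_{-\rho}^x\frac{d\pi_0}{1-x}+S_0(-\pi_0(x)).$$

Here $\mathsf T(x_s)=\mathcal T(\gamma)$ and $\mathsf T'(x)=O(x)$.

Comparing Eqs. (17) and (19) gives $x_e-x_s=O(\bar p(s))$. For $s>0$ the first identity in Eq. (17) holds up to $O(s^2)$, which is enough. It follows that $\mathsf T(x_e)=\mathcal T(\gamma)+O(\varepsilon)$ and $\bar p(x_e)=\bar p(s)+O(\varepsilon)$. Subtracting from Eq. (3), we find

$$\Delta=T_0-\mathcal T(\gamma)+3\big[\mu^2A(s/\mu)-s^2\big]+O(\varepsilon L)\qquad(s\le C\mu). \tag{21}$$

This also holds for $s\le-\eta$, where $T=\mathcal T+O(\varepsilon)$ and $\bar p(s)=O(\varepsilon)$.

### C. Approximation for fast waves

For $s\ge\mu$, the difference $\Delta$ can be much smaller than the error in Eq. (3). We therefore compare the wave directly with the bulk oscillation. Define

$$G(x,\delta)=2\int_{-\rho}^x\frac{dY}{1-x}+Y(x),\qquad\text{so that}\qquad \partial_xG=\frac{\varepsilon(3-x)}p.$$

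Since $Y(x_e)=O(\mu^2)$, Eqs. (18) and (19) give

$$T=S_0(0)+G(\rho,\delta)-\varepsilon\int_{x_e}^\rho\frac{3-x}p\,dx+\varepsilon S_1(0,\delta,0)+O(\varepsilon\mu). \tag{22}$$

In the planar case $x_e=\rho$, and Eq. (16) shows that the $\delta$-derivative of the remainder is also $O(\varepsilon\mu)$. In every case the remainder thus contributes $O(\delta\varepsilon\mu)$ to $\Delta$. We evaluate the three $\delta$-dependent terms in turn.

**The fold.** Let $Y_0$ and $p_0$ belong to $\delta=0$, and set $q=(Y_0-Y)/(\delta\varepsilon)$. Equation (7) says that $p-p_0=\delta pp'-\delta\varepsilon(q+\kappa r)$. With Eq. (12), this gives the exact equation

$$q'=\frac{\varepsilon(1-x)}{pp_0}\Big(\frac{pp'}\varepsilon-\kappa r-q\Big),\qquad q(-\rho)=\kappa(1+\rho)+O(\varepsilon). \tag{23}$$

The initial value comes from Eq. (9).

For $x\le0$, Eqs. (7) and (14) show that $e=q-Q-\kappa(1-x)$ obeys $e'=-\Lambda[e+O(\mu)]$. Hence $e=O(\mu)$. Integration by parts, with $\int_{-\rho}^0Q\,dx=O(\mu)$, gives

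$$2\int_{-\rho}^0\frac{dq}{1-x}+q(0)=3Q(0)+\kappa-2\kappa\ln(1+\rho)+O(\mu).$$

For $x\ge0$, Eq. (13) shows that $e=q-Q-\kappa$ obeys $e'=-\Lambda e+O(1)$. Hence $q+\kappa r=Q+O(\langle x\rangle)$. Substituting back into Eq. (23) gives

$$\frac{3-x}{1-x}\,q'=3\frac{dQ}{dx}+3\,\frac{\Phi'-2x}{x^2}+O\!\left(\frac{\mu^2}{\langle x\rangle^2}\right).$$

For $x\le\mu$ this follows from $e'=O(1)$. For $x\ge\mu$ it follows from Eq. (15), which at $\delta=0$ reads $(3-x)/p_0=3/\bar p+O(\mu^2/x^3)$.

We integrate over $[0,\rho]$, add the part from $x\le0$, and use Eq. (11):

$$\frac{G(\rho,0)-G(\rho,\delta)}{\delta\varepsilon}=2L+6\ln\rho+3(1-H)+3\int_0^\rho\frac{\Phi'-2x}{x^2}\,dx+\kappa-2\kappa\ln(1+\rho)+O(\mu). \tag{24}$$

**The exit point.** Use Eq. (15), the estimate $x_e=x_0+O(\mu^2)$, and the identity $\varepsilon\int_x^\infty dx/\bar p=\mu^2A(x/\mu)$. By Eq. (17), we may replace $x_0$ by $s$ in the Airy correction. This gives

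$$\varepsilon\int_{x_e}^\rho\frac{3-x}p\,dx=\varepsilon I+3\mu^2A(s/\mu)-\frac{3\varepsilon}s+O\!\left(\frac{\varepsilon\mu^2}{s^2}\right),\qquad I=\int_{x_0}^\rho\frac{3-x}\Phi\,dx. \tag{25}$$

In the planar case both integrals vanish, and the other two terms cancel to within the error.

**The jump and the branch.** Let $u_{\mathcal M}(w)$ be the value of $u$ on $\mathcal M$ at level $w$. Let $\Theta(w)$ be the slow time needed to travel along $\mathcal M$ from that level to $\sigma=0$, so that $\Theta'=1/u_{\mathcal M}$. By Eq. (9), the part of $\Theta(2/3)$ that depends on $\delta$ is

$$\kappa\delta\varepsilon\Big(\ln\frac2{1+\rho}-1\Big)+O(\varepsilon^2).$$

On $b=0$ we have $\dot\sigma=\varepsilon$ and $-\sigma=\Theta(w)+O(\varepsilon|a|)$. Along any orbit, $\dot\Theta=-\varepsilon u/u_{\mathcal M}$. Place $\xi=0$ on the graph $\chi$. For every fixed $\xi\ge\ell$, we then have

$$S=2\Theta(w(0))+2\varepsilon\int_0^\xi\Big(1-\frac u{u_{\mathcal M}}\Big)d\xi+O(\varepsilon|a(\xi)|).$$

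Take the coefficient of $\varepsilon$ at $y=0$, using Eq. (6), and then let $\xi\to\infty$. This gives

$$S_1(0,\delta,0)=\text{const}+2\kappa\delta\Big(\ln\frac2{1+\rho}-1\Big)+\tau,\qquad \tau=\omega(0)+\int_0^\infty(2-u)\,d\xi.$$

The constant does not depend on $\delta$, and $\tau$ is evaluated on the front (5).

Equation (6) also gives $\dot\omega=x-u-1$. For $\xi_1<0$ we therefore have

$$\tau+\int_{\xi_1}^0(3-x)\,d\xi=\omega(\xi_1)+\int_{\xi_1}^\infty(2-u)\,d\xi.$$

As $\xi_1\to-\infty$, both $\omega$ and $x-u-1$ decay exponentially, while $x\sim1/|\xi_1|$. Changing variables in the two integrals, we obtain

$$\tau-I=\lim_{x_1\to0}\Big[\int_{x_1}^3\frac{3-x}{\pi_\delta}\,dx-\int_{x_1}^\rho\frac{3-x}\Phi\,dx\Big].$$

By Eq. (5), $(3-x)/\pi_\delta=3(1-\delta\pi_\delta')/x^2$, and the same identity holds for $\Phi$. Consequently,

$$\tau-I=\text{const}-3\delta\Big[\int_0^3\frac{\pi_\delta'-2x}{x^2}\,dx-\int_0^\rho\frac{\Phi'-2x}{x^2}\,dx+2\ln\frac3\rho\Big]. \tag{26}$$

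**The sum.** When these contributions are inserted into Eq. (22), both $\rho$ and $\Phi$ cancel. We are left with

$$\Delta=\varepsilon\delta B+3\mu^2A(s/\mu)-\frac{3\varepsilon}s+O\!\left(\delta\varepsilon\mu+\frac{\varepsilon\mu^2}{s^2}\right)\qquad(s\ge\mu), \tag{27}$$

where

$$B=2\ln\frac{27}\varepsilon+3(1-H)+\kappa T_0+3\int_0^3\frac{\pi_\delta'(x)-2x}{x^2}\,dx. \tag{28}$$

Since $\tau$ is bounded, Eq. (26) shows that $\delta B=2\delta L+I+O(1)$. Hence

$$\delta B=2\delta L+\frac3s+O(1+|\ln s|)\qquad(0<s\le1).$$

For $s\ge1$, smoothness of $\tau-I$ down to $\delta=0$ gives $B=2L+O(1)$.

### D. Uniform approximation

Equations (21) and (27) combine into a single formula.

**Theorem.** *Fix $D_u>0$, $D_v\ge0$ and $\gamma_0\in(0,1)$. For all sufficiently small $\varepsilon$, system (1) has a family of wave trains, one for each speed $c=\gamma c_*$ with $\gamma\ge\gamma_0$. Their period $P_t$ increases strictly with $c$ and tends to $P_o$. Uniformly in $\gamma_0\le\gamma<\infty$,*

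$$\boxed{\;K(P_o-P_t)=3\varepsilon^{2/3}\,A\!\left(\frac{\gamma-1}{\varepsilon^{1/3}}\right)M(\gamma)\,\Big[1+O\big(\varepsilon^{1/3}\ln\tfrac1\varepsilon\big)\Big]\;} \tag{29}$$

*where $M(1)=1$ and*

$$M(\gamma)=\frac{T_0-\mathcal T(\gamma)}{3(1-\gamma)^2}\quad(\gamma<1),\qquad M(\gamma)=\frac{2(\gamma-1)}{9\gamma^2}\,B\quad(\gamma>1).$$

*The functions $\mathcal T$, $A$ and $B$ are given by Eqs. (4), (10) and (28). If $\hat c\ge\gamma_0c_*$ solves Eq. (29) for the same $P_t$ with the error term omitted, then $\hat c=c\,[1+O(\varepsilon^{1/3})]$, again uniformly.*

*Proof.* Existence and monotonicity were shown in Sections III D and IV A. Put $X=s/\mu$ and $\hat\Delta=3\mu^2A(X)M$. There are three ranges.

For $s\le0$ we have $M=1+O(s)$ and $\mu^2A-s^2=O(\mu^2)$. Equation (21) gives

$$\hat\Delta-\Delta=3(M-1)(\mu^2A-s^2)+O(\varepsilon L)=O(|s|\mu^2+\varepsilon L),\qquad \hat\Delta\asymp\langle s\rangle^2.$$

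For $0\le s\le\mu$ we have $M=s\delta B/3=1+O(\mu L)$. Equation (21) gives $\hat\Delta-\Delta=O(\varepsilon L)$, while $\hat\Delta\asymp\mu^2$.

For $s\ge\mu$ we have $\hat\Delta=\varepsilon\delta B\,XA$ and $XA=1+O(X^{-2})$. Thus $\hat\Delta$ differs from the explicit terms of Eq. (27) by $\varepsilon(\delta B-3/s)(XA-1)$. It follows that

$$\hat\Delta-\Delta=O\!\left(\delta\varepsilon\mu+\frac{\varepsilon\mu^2L}{s^2}\right),\qquad \hat\Delta\asymp\delta\varepsilon\Big(L+\frac1s\Big).$$

In each range the error is $O(\mu L\hat\Delta)$, which proves Eq. (29).

In each range the error is also $O(\delta W\mu/L)$, with $W$ from Eq. (20). The function $W$ changes by at most a bounded factor when $\delta$ changes by a fraction $\mu$. By Eq. (20), the equation $\Delta(\delta)=\hat\Delta(\hat\delta)$ therefore forces $|\delta-\hat\delta|\lesssim\hat\delta\mu/L$. This gives the bound on the speed. ∎

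## V. Comparison with the classical approximations

### A. Singular perturbation

Suppose $\Delta\gtrsim\varepsilon^{2/3}$. By Eq. (29) this implies $s\le C\mu$. Equation (21) then reads $\Delta=3\mu^2A(s/\mu)+O(|s|^3+\varepsilon L)$. Inverting it with $|A'|\asymp1+|X|$ gives the speed explicitly:

$$\frac c{c_*}=1+\varepsilon^{1/3}\,\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)}+O\big(\Delta+\varepsilon^{2/3}L\big),\qquad z=\frac\Delta{3\varepsilon^{2/3}}-\Omega. \tag{30}$$

For large $z$, the Airy quotient behaves as $-\sqrt z$. This recovers the parabolic approximation $c/c_*\approx1-\sqrt{\Delta/3}$ of Ref. [5], which never exceeds $c_*$.

The true speed does exceed $c_*$. It crosses this value at the largest zero of $\mathrm{Ai}'$, $z\approx-1.019$, which corresponds to $\Delta\approx3.96\,\varepsilon^{2/3}$.

### B. Phase reduction

Put $h=(P_o-P_t)/P_t$. The nonlinear coefficient $\beta$ of the phase diffusion equation is the limit of $hc^2$ as $c\to\infty$ [3]. Since $c^2(P_o-P_t)=D_u\Delta/(\varepsilon\delta)$, we can let $\delta\to0$ in Eq. (27). The integral in Eq. (28) then equals $-3$, and

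$$\beta=\frac1{P_o}\Big[D_u\Big(2\ln\frac{27}\varepsilon-6-3H\Big)+D_v\,(3-2\ln2)+O(\varepsilon^{1/3})\Big]. \tag{31}$$

The contribution of the fast variable diverges logarithmically, while that of the slow variable stays bounded. This accounts for the difference between the two contributions that was observed numerically in Ref. [5].

### C. Choosing between the two

Let $c_{\rm ph}=\sqrt{\beta/h}$ be the phase reduction estimate. Let $c_{\rm sp}\le c_*$ be the singular perturbation estimate, defined by $\mathcal T(c_{\rm sp}/c_*)=T_0P_t/P_o$. We compare them with $c$ in three ranges.

- For $s\ge L^{-1/2}$, Eq. (27) gives $\Delta=2\varepsilon\delta L\,[1+O(L^{-1/2})]$. Hence $c_{\rm ph}=c\,[1+O(L^{-1/2})]$, while $c_{\rm sp}\le c$.
- For $|s|\le L^{-1/2}$, we have $\Delta=O(1/L)$. Both $c$ and $c_{\rm sp}$ then equal $c_*[1+O(L^{-1/2})]$. By monotonicity, $c_{\rm ph}$ is at most of this size.
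- For $s\le-L^{-1/2}$, Eq. (21) gives $c_{\rm sp}=c\,[1+O(\mu)]$, while $c_{\rm ph}/c\to0$.

Uniformly over the whole family, we conclude that

$$c=\max(c_{\rm sp},c_{\rm ph})\,\Big[1+O\big(1/\sqrt{\ln(1/\varepsilon)}\big)\Big]. \tag{32}$$

The two estimates cross at $h\sim4\varepsilon\ln(1/\varepsilon)/(3T_0)$.

## VI. Discussion

We have obtained one approximation, with a uniform error bound, for trigger waves, phase waves and the transition region left open in Ref. [5]. Apart from the Airy function, it requires only the front (5), which depends on neither $\varepsilon$ nor $D_v$.

The transition involves two scales of the period difference. For $h\ll\varepsilon\ln(1/\varepsilon)$, phase reduction is accurate and $c^2(P_o-P_t)\approx2D_u\ln(1/\varepsilon)$. For $h\gg\varepsilon^{2/3}$, the jump starts before the fold and the wave is a train of bistable fronts. Between these scales the jump starts after the fold, yet the speed stays close to $c_*$. A speed proportional to $\sqrt{D_u/\varepsilon}$ therefore does not by itself identify a trigger wave.

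Monotonicity of the temporal period also fixes the direction of transport. The group velocity satisfies $1/c_g=1/c+(P_t/c^2)\,dc/dP_t$, so $0<c_g<c$ along the whole family. Outgoing waves of this family thus carry disturbances away from the pacemaker.

The theorem takes the emitted period $P_t$ as its input. We have not proved which period a pacemaker of given size selects. For a large pacemaker, Ref. [5] argues from the phase equation that $P_t$ is close to the pacemaker's natural period, and inserting that period into Eq. (29) relies on the same approximation. The error bounds are asymptotic, and we have not compared them with simulations at moderate $\varepsilon$. Stability in the transition region and the delayed oscillator of Ref. [5] are not treated here.

## References

[1] J. B. Chang and J. E. Ferrell, Jr., Nature **500**, 603 (2013).

[2] J. J. Tyson and J. P. Keener, Physica D **32**, 327 (1988).

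[3] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984); P. S. Hagan, Adv. Appl. Math. **2**, 400 (1981).

[4] R. Kollár and A. Scheel, SIAM J. Appl. Dyn. Syst. **6**, 236 (2007).

[5] J. Rombouts and L. Gelens, Phys. Rev. E **104**, 014220 (2021); arXiv:2104.14999.

[6] J. Rombouts and L. Gelens, Phys. Rev. Research **2**, 043038 (2020).

[7] G. Bordiougov and H. Engel, Physica D **215**, 25 (2006).

[8] C. Soto-Treviño, in *Multiple-Time-Scale Dynamical Systems*, IMA Vol. Math. Appl. 122 (Springer, 2001).

[9] P. Carter and A. Scheel, Nonlinearity **31**, 5536 (2018); arXiv:1712.10296.

[10] M. Avery, P. Carter, B. de Rijk and A. Scheel, *Diffusive synchronization of phase waves in the FitzHugh-Nagumo system*, arXiv:2601.05377 (2026).

[11] A. A. Dorodnitsyn, Prikl. Mat. Mekh. **11**, 313 (1947); E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

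[12] M. Holzer and A. Scheel, Nonlinearity **25**, 2151 (2012); R. Goh, T. J. Kaper, A. Scheel and T. Vo, arXiv:2212.09131.

[13] J. Billingham and D. J. Needham, Dyn. Stab. Syst. **6**, 33 (1991).

[14] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I* (World Scientific, 1998), Ch. 5.

[15] N. Fenichel, J. Differential Equations **31**, 53 (1979); C. K. R. T. Jones, in *Dynamical Systems*, Lecture Notes in Math. 1609 (Springer, 1995).

[16] B. Deng, SIAM J. Math. Anal. **21**, 693 (1990); S. Schecter, J. Differential Equations **245**, 392 (2008).
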